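\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dC}{{\mathbb C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LT}{\mathcal{LT}^1}
\newcommand{\Ext}{\mathcal{E}xt}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\title{Sharp finiteness theorems for singular\\ lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

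\begin{document}
\maketitle

\begin{abstract}
The deformation complex of a singular lagrangian subvariety is known to have
constructible cohomology under condition P of Sevenheck and van Straten. We
prove a finiteness theorem which does not assume this condition. It is optimal
for local complete intersections: the first degree in which finiteness fails
equals the codimension of the locus where P fails. For Cohen-Macaulay varieties,
all local deformation spaces are finite-dimensional if and only if P holds in
codimension one. Examples show the limits of these criteria and disprove a
conjecture of Garay.
\end{abstract}

\section{Introduction}

In this paper, we ask when the deformation spaces of a singular lagrangian
subvariety are finite-dimensional. Sevenheck and van Straten (\cite{SvS1})
described these spaces by a complex $\cC^\bullet_L$ and gave a sufficient
condition for its cohomology to be constructible. Our aim is to replace that
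condition by weaker ones, adapted to each cohomological degree, and to show that
in the main cases they are also necessary.

Throughout, $(M,\omega)$ is a complex symplectic manifold of dimension $2n$, and
$L\subset M$ is a reduced analytic subspace of pure dimension $n$ whose ideal
satisfies $\{\cI,\cI\}\subset\cI$. The sheaf $\LT_L=\cH^1(\cC_L^\bullet)$
classifies first order lagrangian deformations. Let $S_k$ be the set of points
where $L$ has embedding dimension $2n-k$. \emph{Condition P} says that
$\dim S_k\le k$ for all $k$. The finiteness theorem of \cite{SvS1} states that
P implies the constructibility of all $\cH^i(\cC_L^\bullet)$. Garay extended
this to families, still under condition P. He also conjectured that a complete
intersection with finite $\cH^1(\cC^\bullet_L)$ must satisfy P
(\cite{Ga}, section 1.5 of the arXiv version).

Let $Z\subset L$ be the set of points at which the germ of $L$ violates P.
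Codimensions are taken in $L$, with $\codim\emptyset=\infty$. For arbitrary $L$,
we prove constructibility in a range of degrees given by the depth along $Z$
(theorem \ref{theFinite}). If $L$ is a local complete intersection, we obtain
the exact answer (theorem \ref{theCI}):
\begin{align*}
\codim Z&=\inf\{i\mid \cH^i(\cC^\bullet_L)\text{ is not constructible}\}\\
&=\inf\{i\mid \cH^i(\cC^\bullet_L)\text{ has an infinite-dimensional stalk}\}.
\end{align*}
In particular, constructibility of the whole complex is then \emph{equivalent}
to P. If $L$ is Cohen-Macaulay, or just satisfies Serre's condition
$(\mathrm{S}_2)$, then $\LT_L$ is constructible if and only if the transversal
singularities in codimension one are plane curves (theorem \ref{theDef}).

One would like P to be equivalent to constructibility for every $L$. This is true
for surfaces (corollary \ref{corSurf}), but we show in the last section that it is
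false in each dimension $n\ge3$. Garay's conjecture, too, is true for $n=2$ and
false for $n\geq 3$.

Local cohomology and depth were first applied to $\cC^\bullet_L$ in \cite{SvS2},
to prove rigidity and perversity under condition P. The relation with
$\cD$-modules is discussed in \cite{SvS1} and \cite{Se}. We use the induced
modules of \cite{Sa}, and we bound characteristic varieties by conormal spaces of
leaves as in \cite{ES}. The main new step is proposition \ref{propNil}, which
excludes semisimple hamiltonian symmetries at general points of $Z$.

\section{The complex $\cC^\bullet$ and its localizations}

We write $H_f=\{f,\cdot\}$ for the hamiltonian field of $f$. Recall from
\cite{SvS1} that the coherent sheaves
$$
\cC^p_L={\cH}om_{\cO_L}\Bigl(\bigwedge^p\cI/\cI^2,\cO_L\Bigr),\qquad 0\le p\le n,
$$
form a differential graded algebra $(\cC_L^\bullet,\delta,\wedge)$, the standard
complex of the Lie algebroid $\cI/\cI^2$. In degree zero,
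$(\delta g)(f)=-H_f(g)$. On the regular locus, evaluation of forms on the fields
$H_f$, $f\in\cI$, identifies the de Rham complex with $\cC^\bullet_L$, up to signs.

For $x\in L$, put $D_x=\{H_f(x)\mid f\in\cI_x\}$ and $k(x)=\dim D_x$. Then
$S_k=\{x\mid k(x)=k\}$, and $L_{\le k}=S_0\cup\dots\cup S_k$ is analytic. The set
$Z$ is the union, over all $k$, of the components of $L_{\le k}$ of dimension
greater than $k$. So it is an analytic subset of $\Sing L$. We need the
decomposition and propagation lemmas of \cite{SvS1}, in the following form.

\begin{lemma}\label{lemSplit}
Let $k=k(x)$. There is a symplectic isomorphism of germs
$$
(M,L,x)\cong(M',L',x')\times(T^*\dC^k,\dC^k,0)
$$
with $L'$ lagrangian and $k(x')=0$. Moreover,
$\cH^i(\cC^\bullet_L)_x\cong\cH^i(\cC^\bullet_{L'})_{x'}$ for all $i$.
\end{lemma}

In this situation $Z=Z'\times\dC^k$, where $Z'$ is the corresponding locus of $L'$.

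An irreducible subvariety $W\subset L$ is \emph{invariant} if all $H_f$,
$f\in\cI$, are tangent to it. The flows of these fields preserve $L$, so the
components of $Z$ and of $\Sing L$ are invariant. At a general point $x$ of an
invariant $W$ we have $k(x)\le\dim W$, and we call $W$ \emph{transitive} if
equality holds. A non-transitive $W$ is contained in $Z$, and no component of $Z$
is transitive. At a general point of a non-transitive $W$, lemma \ref{lemSplit}
gives $W=W'\times\dC^k$, where $W'\subset L'$ is a manifold of positive dimension
on which the function $k$ vanishes.

A sheaf of $\dC$-vector spaces is called constructible if, locally on $M$, it is
locally constant of finite rank on the strata of a complex analytic
stratification. This property is stable under kernels, cokernels and extensions.

\begin{proposition}\label{propLoc}
Let $g$ be a holomorphic function vanishing on $Z$. Then the complex
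$\cC_L^\bullet[1/g]$ has constructible cohomology.
\end{proposition}

\begin{proof}
We use two theorems of Kashiwara. If a coherent $\cD_M$-module is holonomic
outside $\{g=0\}$, then its localization at $g$ is holonomic (\cite{Ka2}). The
de Rham complex of a holonomic module has constructible cohomology (\cite{Ka1}).

Choose local coordinates $z_1,\dots,z_{2n}$. On the coherent right
$\cD_M$-modules $\cN^p=\cC^p_L\otimes_{\cO_M}\cD_M$, define
$$
\widetilde\delta(\phi\otimes P)=\delta\phi\otimes P+
\sum_i(\delta z_i\wedge\phi)\otimes\partial_{z_i}P .
$$
By the Leibniz rule, this is well defined and has square zero. Filter $\cN^p$ by
$F_j\cN^p=\cC_L^p\otimes F_{j+p}\cD_M$, where $F_\bullet\cD_M$ is the order
filtration. The graded complex is $\cC_L^\bullet[\xi_1,\dots,\xi_{2n}]$, with
differential $\sum_i\xi_i\,\delta z_i\wedge$. The anticommutator of this
differential with the contraction by $f\in\cI$ is multiplication by
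$-\sum_i\xi_iH_f(z_i)$. So this function kills the cohomology of the graded
complex. Hence the characteristic variety of each $\cH^i(\cN^\bullet)$ lies in
$$
\{(x,\xi)\in T^*M\mid x\in L,\ \xi|_{D_x}=0\}.
$$
Over $S_k\setminus Z$, this set has dimension at most $k+(2n-k)$. Thus
$\cH^i(\cN^\bullet)$ is holonomic outside $Z$, and $\cN^\bullet[1/g]$ has
holonomic cohomology. Its de Rham complex
$\cN^\bullet[1/g]\otimes^{\mathbb L}_{\cD_M}\cO_M$ is $\cC_L^\bullet[1/g]$,
because $\cD_M$ is flat over $\cO_M$ and localization is exact.
\end{proof}

\section{Finiteness of the cohomology}

Let $\cG$ be a coherent sheaf and let $g_1,\dots,g_r$ be local generators of the
ideal $\cI_Z$ of $Z$. The algebraic local cohomology $\cH^b_{[Z]}(\cG)$ is the
cohomology of
$$
\cG\longrightarrow\bigoplus_i\cG[1/g_i]\longrightarrow\cdots
\longrightarrow\cG[1/(g_1\cdots g_r)],
$$
and $\depth_Z\cG$ is the least $b$ for which it is non-zero. Applying this
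construction to $\cC^\bullet_L$ gives a double complex. We denote its total
cohomology by $\cH^i_{[Z]}(\cC_L^\bullet)$, so there is a spectral sequence
\begin{equation}\label{eqSS}
E_1^{p,b}=\cH^b_{[Z]}(\cC_L^p)\Longrightarrow\cH^{p+b}_{[Z]}(\cC_L^\bullet).
\end{equation}

\begin{theorem}\label{theFinite}
Let $L$ be any lagrangian subvariety and put
$$
q=\min_p\,(p+\depth_Z\cC^p_L),
$$
with $q=\infty$ if $Z$ is empty.
\begin{enumerate}
\item The sheaf $\cH^i(\cC_L^\bullet)$ is constructible for all $i<q$.
\item For all $i$ and $x$, the stalk $\cH^i(\cC^\bullet_L)_x$ is
finite-dimensional if and only if $\cH^i_{[Z]}(\cC^\bullet_L)_x$ is.
\item We always have $q\ge\min(3,\depth_Z\cO_L)$. If $L$ is a local complete
intersection, then $q=\codim Z$.
\end{enumerate}
\end{theorem}

The degree $i=q-1$ requires a lemma. Recall that if $\depth_Z\cG\ge e$, then the
annihilator of $\cI_Z^j$ in $\cH^e_{[Z]}(\cG)$ is the coherent sheaf
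$\Ext^e_{\cO_M}(\cO_M/\cI_Z^j,\cG)$.

\begin{lemma}\label{lemKer}
Suppose that $\depth_Z\cG\ge e$. Let $\cF$ be constructible and let
$u:\cF\to\cH^e_{[Z]}(\cG)$ be a $\dC$-linear morphism. Then $\ker u$ is
constructible.
\end{lemma}

\begin{proof}
Put $\cE=\Ext^e(\cO_Z,\cG)$ and let $W_j$ be the support of $\Ext^j(\cE,\cO_M)$.
The stalks of $\cH^e_{[Z]}(\cG)$ and of $\cE$ at $x$ have the same associated
primes. Those of height $j$ define irreducible components of the germ $(W_j,x)$.
A local section of $\cH^e_{[Z]}(\cG)$ generates a coherent subsheaf. Near any
point $x$, its support is therefore a union of components of the germs $(W_j,x)$.

Choose a Whitney stratification adapted to $\cF$ and to the $W_j$. By local
topological triviality, every component of $(W_j,x)$ contains the germ of the
stratum through $x$. So for a local section $s$ of $\cF$, the support of $u(s)$
meets each stratum in a set which is open and closed. It follows that $\ker u$ is
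locally constant on the strata.
\end{proof}

\begin{proof}[Proof of the theorem]
The total complex of our double complex projects onto $\cC_L^\bullet$. The kernel
is an iterated extension of shifts of complexes $\cC_L^\bullet[1/g]$ with $g$
vanishing on $Z$. By proposition \ref{propLoc}, its cohomology sheaves $\cF^i$
are constructible. The exact sequence
$$
\cF^i\longrightarrow\cH^i_{[Z]}(\cC_L^\bullet)\longrightarrow\cH^i(\cC_L^\bullet)
\longrightarrow\cF^{i+1}\longrightarrow\cH^{i+1}_{[Z]}(\cC_L^\bullet)
$$
proves the second statement.

In (\ref{eqSS}), all terms of total degree less than $q$ vanish. Hence
$\cH^i(\cC_L^\bullet)\cong\cF^{i+1}$ for $i<q-1$, and $\cH^{q-1}(\cC_L^\bullet)$
is the kernel of $\cF^q\to\cH^q_{[Z]}(\cC_L^\bullet)$. No non-zero differential
arrives in total degree $q$. So $\cH^q_{[Z]}(\cC_L^\bullet)$ has a finite
filtration whose quotients are subsheaves of the $\cH^{q-p}_{[Z]}(\cC_L^p)$.
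Applying lemma \ref{lemKer} to one quotient after the other, we obtain the first
statement.

Locally, $\cC_L^p$ is the kernel of a map of free $\cO_L$-modules, so
$\depth_Z\cC^p_L\ge\min(2,\depth_Z\cO_L)$. For a local complete intersection,
$\cO_L$ is Cohen-Macaulay and all $\cC_L^p$ are locally free. This gives the third
statement.
\end{proof}

The derivations $H_f$, $f\in\cI$, act on $\cH^b_{[Z]}(\cO_L)$ by the quotient
rule. A superscript $\cI$ will denote their common kernel.

\begin{corollary}\label{corInv}
Suppose that $e=1$, or that $L$ is a local complete intersection and
$e=\codim Z$. Then $\cH^e(\cC_L^\bullet)_x$ is finite-dimensional if and only if
$\cH^e_{[Z]}(\cO_L)^{\cI}_x$ is.
\end{corollary}

\begin{proof}
In both cases $E_1^{p,b}=0$ for $b<e$. So $\cH^e_{[Z]}(\cC^\bullet_L)$ is the
kernel of $\delta:\cH^e_{[Z]}(\cO_L)\to\cH^e_{[Z]}(\cC^1_L)$. Generators
$f_1,\dots,f_l$ of $\cI$ give an inclusion $\cC^1_L\subset\cO_L^l$, under which
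$\delta=-(H_{f_1},\dots,H_{f_l})$. Its cokernel is torsion free, and for a
complete intersection we can make it zero by taking $l=n$. In both cases, the
inclusion induces an injection on $\cH^e_{[Z]}$.
\end{proof}

\section{Necessity of the conditions}

We now show that theorem \ref{theFinite} is sharp for every local complete
intersection.

\begin{theorem}\label{theCI}
Let $L$ be a lagrangian local complete intersection and let $c\ge0$. The
following are equivalent.
\begin{enumerate}
\item $\cH^i(\cC^\bullet_L)$ is constructible for all $i\le c$.
\item $\cH^i(\cC^\bullet_L)$ has finite-dimensional stalks for all $i\le c$.
\item $\codim Z>c$, that is, $\dim S_k\le\max(k,n-c-1)$ for all $k$.
\end{enumerate}
In particular, $\cC_L^\bullet$ has constructible cohomology if and only if $L$
satisfies condition P.
\end{theorem}

By corollary \ref{corInv}, we have to find invariant local cohomology classes
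along $Z$. Engel's theorem will supply them, once we know that the hamiltonian
fields act nilpotently. Jordan decompositions of vector fields exist only
formally, so we work in the completion $R=\dC[[z_1,\dots,z_{2n}]]$ of
$\cO_{M,x}$, with maximal ideal $\fm$. The ideal $I=\cI_xR$ is radical, and its
minimal primes correspond to the branches of $(L,x)$.

For a prime $\fp\subset R$, let $\kappa$ be the fraction field of $R/\fp$ and put
$$
T(\fp)=\{v\in\kappa^{2n}\mid dg(v)=0\text{ for all }g\in\fp\}.
$$
The ring $R/\fp$ is finite over the power series ring in any system of
parameters, and the partial derivatives with respect to these parameters extend
to a basis of $T(\fp)$. Hence $\dim_\kappa T(\fp)=\dim R/\fp$. Moreover, if
$g\in\fm\setminus\fp$, then $g$ belongs to such a system, so $dg$ does not vanish
on $T(\fp)$.

\begin{lemma}\label{lemFormal}
Let $\fp\supset I$ be a prime which does not contain $\cI_{Z,x}$. Then $T(\fp)$
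is isotropic, and every $g\in\fm$ with $\{I,g\}\subset\fp$ belongs to $\fp$.
\end{lemma}

\begin{proof}
Let $D\subset\kappa^{2n}$ be the span of the $H_f$, $f\in\cI_x$. It is isotropic
because $\{I,I\}\subset\fp$. Both assertions follow if we show that
$T(\fp)\subset D$.

Put $k=\dim D$. The prime $\fp\cap\cO_{M,x}$ defines an irreducible germ
$Y\subset L_{\le k}$ whose general point $y$ lies in $S_k\setminus Z$. Near $y$,
the set $L_{\le k}$ has dimension at most $k$. By lemma \ref{lemSplit}, it is
therefore smooth at $y$, with tangent space $D_y$. So, at general points of $Y$,
the kernel of the jacobian matrix of the radical ideal of $L_{\le k}$ is spanned
by the $H_f$. The same then holds over the function field of $Y$, and over its
extension $\kappa$. This ideal is contained in $\fp$, so $T(\fp)\subset D$.
\end{proof}

\begin{proposition}\label{propNil}
Suppose that $(Z,x)$ is smooth of dimension $d\ge1$, and that it is contained in
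$S_0$ and in every branch of $(L,x)$. If $(L,x)$ is a complete intersection, or
if $d=n-1$, then the linear part of $H_f$ at $x$ is nilpotent for every
$f\in\cI_x$.
\end{proposition}

\begin{proof}
Put $\fq=\cI_{Z,x}R$. Since $Z\subset S_0$, we have $I\subset\fm^2$ and
$\{I,R\}\subset\fq$. Assume that the linear part of some $H_f$ is not nilpotent.

\emph{Step 1: a semisimple symmetry.}
The semisimple parts of $H_f$ on the rings $R/\fm^j$ define a derivation $\sigma$
of $R$ with non-zero linear part. It preserves $I$, and $\sigma(R)\subset\fq$. It
is also a derivation of the Poisson bracket, because the bracket induces
$H_f$-equivariant bilinear maps $R/\fm^{j+1}\times R/\fm^{j+1}\to R/\fm^j$. Hence
$\sigma=H_h$ with $h\in\fm^2\setminus\fm^3$. We have $\{I,h\}\subset I$. Applying
lemma \ref{lemFormal} to the minimal primes of $I$, we get $h\in I$.

Choose coordinates which are eigenvectors of $\sigma$, and a real linear form on
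$\dC$ which vanishes on none of their non-zero eigenvalues. The \emph{weight} of
an eigenvector is the value of this form on its eigenvalue. The spectrum of a
hamiltonian matrix is symmetric. So for some $m\ge1$ there are $m$ coordinates
$z_+$ of positive weight, $m$ coordinates $z_-$ of negative weight, and $2(n-m)$
coordinates $z_0$ killed by $\sigma$. The formal submanifold
$M_0=\{z_+=z_-=0\}$ is symplectic, since its tangent space at $x$ is the kernel
of a semisimple hamiltonian matrix. The field $\sigma$ vanishes on $M_0$, so $h$
does too. From $\sigma(R)\subset\fq$ we get
$$
\fq=(z_+,z_-)+\fq_0R,\qquad\text{where }\fq_0=\fq\cap\dC[[z_0]].
$$
Note also that every $\sigma$-stable ideal has a minimal system of generators
consisting of eigenvectors.

\emph{Step 2: the fixed locus.} We claim that
\begin{equation}\label{eqFix}
\dim R/\bigl(I+(z_+,z_-)\bigr)\le n-m .
\end{equation}
Let $\fp$ be a prime containing $I+(z_+,z_-)$. If $\fp\not\supset\fq$, then
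$T(\fp)$ is isotropic by lemma \ref{lemFormal}. If $\fp\supset\fq$, the same is
true because the manifold $Z$ is isotropic: by Whitney's condition (a), its
general tangent space lies in a limit of tangent spaces of $L_{reg}$. As $T(\fp)$
lies in the symplectic space $\{dz_+=dz_-=0\}$ of dimension $2(n-m)$, the claim
follows. In particular, $d\le n-m$.

\emph{Step 3: complete intersections.}
Since $h\notin\fm I$ and $\sigma(h)=0$, we can choose eigenvectors
$f_1=h,f_2,\dots,f_n$ generating $I$. Let $n_+$, $n_-$ and $n_0$ be the numbers of
those of positive, negative and zero weight. The generators of non-zero weight
vanish on $M_0$, and so does $h$. Krull's theorem and (\ref{eqFix}) give
$n_0-1\ge n-m$, that is, $n_++n_-\le m-1$. After changing the sign of the weights
if necessary, we have
$$
2n_+<m .
$$

As $d\ge1$, one of the coordinates $z_0$ is not in $\fq$. Call it $t$, and
consider the ideal
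$$
J=\bigl(f_1,\dots,f_n,\{f_1,t\},\dots,\{f_n,t\}\bigr)\subset\fq .
$$
The element $\{f_j,t\}$ lies in the same eigenspace as $f_j$. Put
$\fb=(z_-)+\fq_0R$. An eigenvector of negative weight lies in $(z_-)$, and one of
weight zero is congruent modulo $(z_-)$ to a series in $z_0$. So every
eigenvector in $\fq$ of weight at most zero lies in $\fb$. Thus the image of $J$
in $R/\fb=(R/\fq)[[z_+]]$ is generated by $2n_+$ elements, whereas $\fq/\fb$ has
height $m$. By Krull's theorem, there is a prime $\fp$ with
$J\subset\fp\subsetneq\fq$. Then $\{I,t\}\subset\fp$, and lemma \ref{lemFormal}
gives $t\in\fp\subset\fq$. This is a contradiction.

\emph{Step 4: the case $d=n-1$.}
Here step 2 forces $m=1$. Since $\sigma(h)=0$ and $h$ vanishes on $M_0$, it is
divisible by $z_+z_-$. The quotient is a unit because $h\notin\fm^3$.

Let $\fp$ be a minimal prime of $I$. It is $\sigma$-stable, it lies in $\fq$ by
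hypothesis, and it contains one of $z_\pm$, say $z_-$. By (\ref{eqFix}), it does
not contain $z_+$. Modulo $z_-$, every eigenvector has the form $g(z_0)z_+^j$. It
follows that $\fp\subset(z_-)+\fq_0R$. Both ideals are primes of dimension $n$,
so they are equal. Hence $\fq_0$ lies in every minimal prime of $I$, and
$\fq_0\subset I\subset\fm^2$. This is impossible, because $\dC[[z_0]]/\fq_0$ is
regular of dimension $n-1<2n-2$.
\end{proof}

\begin{lemma}\label{lemEngel}
Let $S\subset S_0$ be a connected manifold of positive dimension. Suppose that for
all $y\in S$ and $f\in\cI_y$, the linear part of $H_f$ at $y$ is nilpotent.
Suppose also that $\depth_S\cO_L\ge e$ and that
$\cE=\Ext^e_{\cO_M}(\cO_S,\cO_L)\subset\cH^e_{[S]}(\cO_L)$ has support $S$. Then
$\cE^{\cI}$ is a coherent sheaf with support $S$. In particular, its stalks on $S$
are infinite-dimensional.
\end{lemma}

\begin{proof}
We have $\{\cI,\cO_M\}\subset\cI_S$, and $\cE$ is the annihilator of $\cI_S$. So
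each $H_f$ preserves $\cE$ and acts $\cO_M$-linearly on it. Also $H_{gf}=gH_f$ on
$\cO_L$. Thus $\cE^\cI$ is the kernel of the linear map
$(H_{f_1},\dots,H_{f_l}):\cE\to\cE^l$ given by generators of $\cI$. At a general
point $y\in S$, the sheaf $\cE$ is locally free over $\cO_S$ and this map has
constant rank. It remains to see that the Lie algebra $\cI_y$ kills a non-zero
vector of the fibre $\cE_y/\fm_y\cE_y$. By Engel's theorem, it suffices that each
$H_f$ is nilpotent on this fibre.

View $H_f$ as the automorphism $1+\epsilon H_f$ of
$\cO_{M,y}[\epsilon]/(\epsilon^2)$, which preserves the ideals of $L$ and $S$. By
functoriality, its action on $\cE_y$ can be computed from the Koszul resolution
$P_\bullet$ of $\cO_{S,y}$, built on minimal equations $w_i$ of $S$. Write
$H_f(w_i)=\sum_jb_{ij}w_j$. The matrix $(b_{ij})$ defines a lift of $H_f$ to a
derivation of $P_\bullet$. Its value at $y$ is nilpotent, being the restriction of
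the linear part of $H_f$ to the conormal space of $S$. The induced operator on
$\mathrm{Hom}(P_e,\cO_{L,y})$ is therefore nilpotent modulo every power of
$\fm_y$. By the Artin-Rees lemma, it is nilpotent on the subquotient
$\cE_y/\fm_y\cE_y$.
\end{proof}

\begin{corollary}\label{corInf}
Let $S$ be a component of $Z$ of codimension $e$. If $e=1$, or if $L$ is a local
complete intersection, then $\cH^e(\cC^\bullet_L)_x$ is infinite-dimensional for
general $x\in S$.
\end{corollary}

\begin{proof}
Near a general point, $Z=S$ is a stratum of a Whitney stratification of $L$, so
it lies in all local branches of $L$ at its points. Moreover, $k$ is constant on
it. By lemma \ref{lemSplit}, we may assume that $S\subset S_0$ and $\dim S\ge1$.
Then proposition \ref{propNil} applies at each point of $S$. At each such point,
the depth of $\cO_L$ along $S$ is exactly $e$, because $L$ is reduced in the first
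case and Cohen-Macaulay in the second. So $\Ext^e(\cO_S,\cO_L)$ has support $S$,
and we conclude by lemma \ref{lemEngel} and corollary \ref{corInv}.
\end{proof}

\begin{proof}[Proof of theorem \ref{theCI}]
The third condition implies the first by theorem \ref{theFinite}. The first
trivially implies the second. The second implies the third by corollary
\ref{corInf}.
\end{proof}

\section{Deformations}

In degree one we can go far beyond complete intersections. Let
$\widetilde\cO_L$ be the normalization of $\cO_L$. The subvarieties defined by the
associated primes of $\widetilde\cO_L/\cO_L$ will be called \emph{essential}. They
form a locally finite family which includes the $(n-1)$-dimensional components of
$\Sing L$. They are invariant, since they are preserved by the flows which
preserve $L$. Condition P is needed only at their general points.

\begin{theorem}\label{theDef}
Let $L$ be any lagrangian subvariety.
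\begin{enumerate}
\item If all essential subvarieties are transitive, then $\LT_L$ has
finite-dimensional stalks.
\item If $\LT_L$ has finite-dimensional stalks, then $L$ has embedding dimension
$n+1$ at the general point of each $(n-1)$-dimensional component of $\Sing L$.
\item If $L$ satisfies Serre's condition $(\mathrm{S}_2)$, then this condition on
the embedding dimension is equivalent to the finiteness of all stalks of $\LT_L$,
and also to the constructibility of $\LT_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition on the embedding dimension says that the components in question
are transitive, that is, that $\codim Z\ge2$. So the second statement follows from
corollary \ref{corInf}. Under $(\mathrm{S}_2)$, the inequality $\codim Z\ge2$
implies $\depth_Z\cO_L\ge2$, and theorem \ref{theFinite} gives the third
statement.

Under the hypothesis of the first statement we again have $\codim Z\ge2$. Then
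$\cH^1_{[Z]}(\widetilde\cO_L)=0$, so $Q=\cH^1_{[Z]}(\cO_L)_x$ is a submodule of
$(\widetilde\cO_L/\cO_L)_x$. By corollary \ref{corInv}, we must show that
$Q^\cI$ is finite-dimensional.

Let $\fp$ be maximal among the associated primes of $Q$. The annihilators $Q_j$
of $\fp^j$ are stable under the $H_f$. Each $Q_{j+1}/Q_j$ embeds in a sum of
copies of $Q_1$, so it is torsion free over $\cO_{L,x}/\fp$. The associated primes
of $Q/\bigcup_jQ_j$ are those of $Q$ other than $\fp$. Taking invariants is left
exact. By induction, it therefore suffices to treat a finitely generated torsion
free module over a branch $W$ of an essential subvariety.

Take a shortest non-trivial linear relation among some invariants of this module,
over the function field of $W$, and make one coefficient equal to $1$. Applying
the $H_f$ shows that they kill all the coefficients. By transitivity, the
coefficients are constant. So the dimension of the space of invariants is at most
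the rank of the module.
\end{proof}

\paragraph{Remark:} The converse of the first statement can fail only in the
presence of non-nilpotent symmetries. Let $W$ be essential and not transitive, and
reduce at a general point to the case $W\subset S_0$. Then $\Ext^1(\cO_W,\cO_L)$
has support $W$ and is contained in $\cH^1_{[Z]}(\cO_L)$. If the linear parts of
all $H_f$ along $W$ are nilpotent, lemma \ref{lemEngel} and corollary
\ref{corInv} show that $\LT_L$ is infinite-dimensional along $W$.

\begin{corollary}\label{corSurf}
A germ of a lagrangian surface has a finite-dimensional space of first order
lagrangian deformations if and only if it satisfies condition P.
\end{corollary}

\begin{proof}
Outside $Z$ the stalks of $\LT_L$ are finite-dimensional. For $n=2$, the set $Z$
is empty or a curve contained in $S_0$. So the $H_f$ act linearly on the coherent
sheaf $\Ext^1(\cO_Z,\cO_L)\subset\cH^1_{[Z]}(\cO_L)$, and their common kernel is
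coherent. By proposition \ref{propNil} and lemma \ref{lemEngel}, its support
contains the general points of $Z$, hence all of $Z$. Corollary \ref{corInv} now
shows that $\LT_L$ is infinite-dimensional at every point of $Z$.
\end{proof}

\section{Examples and results}

We begin with complete intersections. They are open parts of Hilbert schemes of
points on plane curves, written in the polynomial coordinates used in \cite{Va}.
Let $M\cong\dC^{2n}$ be the space of pairs $(u,v)$ of polynomials in $x$, with $u$
monic of degree $n$ and $\deg v<n$. The perfect pairing
$(v,\dot u)\mapsto-\sum\mathrm{Res}\,(v\dot u/u)\,dx$ identifies $M$ with the
cotangent bundle of the space of monic polynomials. Where $u$ has simple roots
$x_i$, the Liouville form is $\sum y_i\,dx_i$, with $y_i=v(x_i)$. For
$F=y^4-x^4$ or $F=y^3-x^6$, define $L$ by the $n$ equations
$$
F(x,v(x))\equiv0\pmod{u(x)} .
$$
At a point of $L$, write $F(x,v)=uw$. The differential of the equations is
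$(\dot u,\dot v)\mapsto F_y(x,v)\dot v-w\dot u$ modulo $u$, and its rank is
\begin{equation}\label{eqRank}
n-\deg\gcd\bigl(u,\,w,\,F_y(x,v)\bigr).
\end{equation}
This greatest common divisor is a power of $x$, since $F$ and $F_y$ have no common
zero except the origin.

Where $u(0)\ne0$, the space $L$ is \'etale over the space of polynomials $u$. Where
$u$ vanishes at $0$ to order $m\ge1$, we have $v(0)=0$, and $v$ is determined up
to finitely many choices by $u$ and by $v$ modulo $x^m$. This locus has dimension
at most $(n-m)+(m-1)=n-1$. So $L$ is a generically smooth complete intersection,
hence reduced. Near a general point it is a product of plane curves, so it is
lagrangian. The function $k$ is given by (\ref{eqRank}).

For $n=2$ and $F=y^4-x^4$, we find $k=0$ on the line $\{(x^2,ax)\mid a\in\dC\}$.
So $\codim Z=1$, and $\LT_L$ is infinite-dimensional along this line. The next
case disproves Garay's conjecture.

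\begin{proposition}
For $n=3$ and $F=y^3-x^6$, the complete intersection $L\subset\dC^6$ violates
condition P, but $\LT_L$ is constructible. The sheaf $\cH^2(\cC_L^\bullet)$ has
infinite-dimensional stalks.
\end{proposition}

\begin{proof}
If $k\le1$, then $x^2$ divides $u$ and $w$. So $x^4$ divides $v^3-x^6$, which
forces $v=ax^2$. Then either $u=x^3$, or $a^3=1$ and $u=x^2(x-b)$. Hence
$\dim L_{\le1}\le1$, and clearly $\dim L_{\le2}\le2$. By (\ref{eqRank}), $S_0$ is
the line $\{(x^3,ax^2)\mid a\in\dC\}$. So $Z=S_0$ has codimension two, and theorem
\ref{theCI} applies.
\end{proof}

Our second class of examples consists of conormal spaces. It is suggested by the
divisor of four lines with varying cross ratio, whose logarithmic de Rham complex
shows a similar behaviour (\cite{CMNC}). Let $(x,y,t)$ be coordinates on $\dC^3$
and $(\xi,\eta,s)$ the dual ones. Fix $r\ge4$ and distinct non-zero constants
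$a_1,\dots,a_{r-1}$. Put $a_r=t$, and restrict $t$ to a small disc around $0$. The
conormal bundle of the surface $y=a_ix$ is
$$
L_i=\{y=a_ix,\ \xi=-a_i\eta,\ s=-a_i'x\eta\},\qquad a_i'=da_i/dt,
$$
with coordinates $(x,\eta,t)$. Put $L=L_1\cup\dots\cup L_r$. Any two components
meet exactly in the $t$-axis $S$.

\begin{proposition}
For all $r\ge4$ we have $Z=S_0=\Sing L=S$. If $r=4$, then $\cC^\bullet_L$ is a
resolution of the constant sheaf $\dC_L$. If $r=5$, then $\LT_L$ is
infinite-dimensional at every point of $S$.
\end{proposition}

\begin{proof}
Give $x,y$ the bidegree $(1,0)$, give $\xi,\eta$ the bidegree $(0,1)$, and give
$s$ and $t$ the bidegrees $(1,1)$ and $(0,0)$. Then $\cI$ is bihomogeneous and the
Poisson bracket has bidegree $(-1,-1)$. The part of bidegree $(\alpha,\beta)$ of
$\widetilde\cO_L=\bigoplus\cO_{L_i}$ is $x^\alpha\eta^\beta\cO_S^r$. The
corresponding part of $\cO_L$ is $x^\alpha\eta^\beta V_{\alpha\beta}$, where
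$V_{\alpha\beta}\subset\cO_S^r$ is spanned by the componentwise products
$$
(a')^ja^l,\qquad 0\le j\le\min(\alpha,\beta),\quad 0\le l\le\alpha+\beta-2j .
$$
Here $a=(a_1,\dots,a_r)$ and $a'=(0,\dots,0,1)$. By Vandermonde's determinant, both
$1,a,\dots,a^{r-1}$ and $1,a,\dots,a^{r-2},a'$ are bases of $\cO_S^r$. Hence
\begin{equation}\label{eqV}
V_{\alpha\beta}=\cO_S^r\quad\text{if }\alpha+\beta\ge r-1,\quad
\text{or if }\alpha+\beta=r-2\text{ and }\alpha\beta\neq0 .
\end{equation}
It also follows that the part of $\cI$ of total degree at most two is spanned over
$\cO_S$ by $h=x\xi+y\eta$. So $\cI\subset\cI_S^2$, which proves the first
assertion.

Let $r=5$, and let $\varphi\in\widetilde\cO_L$ have bidegree $(1,1)$. Then
$\{h,\varphi\}=0$. If $f\in\cI$ is bihomogeneous of total degree at least three,
its bidegree is neither $(3,0)$ nor $(0,3)$, because $1,a,a^2,a^3$ are
independent. Since $\{f,\varphi\}$ has the same bidegree as $f$, it lies in
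$\cO_L$ by (\ref{eqV}). So $f\mapsto\{\varphi,f\}$ is a cocycle in $\cC^1_L$. It is
a coboundary only if $\varphi\in\cO_L$. Thus $\LT_L$ contains
$\cO_S^5/V_{11}\cong\cO_S$.

Now let $r=4$. By Hartogs' theorem, $\cC_L^\bullet$ is the subcomplex of
$\bigoplus_i\Omega^\bullet_{L_i}$ consisting of the forms whose values on the
fields $H_f$, $f\in\cI$, lie in $\cO_L$. The quotient $\cG^\bullet$ is coherent
and supported on $S$, so it is a finite sum of bihomogeneous parts. Contraction
with $H_h$ preserves $\cC_L^\bullet$, and the Lie derivative along $H_h$ acts in
bidegree $(\alpha,\beta)$ by $\pm(\alpha-\beta)$. By Cartan's formula, only the
bidegrees $(j,j)$ contribute to the cohomology of $\cG^\bullet$.

Evaluate a form of bidegree $(j,j)$, $j\ge1$, on the fields of bihomogeneous
generators of $\cI$. The result has total degree at least three, or bidegree
$(1,1)$. It lies in $\cO_L$ by (\ref{eqV}), so $\cG^\bullet$ vanishes in these
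bidegrees.

The forms of bidegree $(0,0)$ are $\varphi$ and $\varphi\,dt$, with
$\varphi\in\cO_S^4$. The first lies in $\cC^0_L$ exactly when $\varphi$ is
diagonal, and we claim the same for the second. One direction is clear. For the
other, $a'$ and $aa'$ are combinations of $1,a,a^2,a^3$, so $\cI$ contains elements
$sx+g_1$ and $sy+g_2$ with $g_1,g_2$ independent of $s$. On their fields, $dt$
takes the values $\pm x$ and $\pm y$. So $\varphi\,dt\in\cC_L^1$ implies that
$\varphi$ and $a\varphi$ lie in the span of $1$ and $a$. As $1,a,a^2$ are
independent, $\varphi$ is diagonal.

Thus $\cG^\bullet$ is quasi-isomorphic to $\Omega_S^\bullet\otimes(\dC^4/\dC)$,
which resolves $\dC_S^4/\dC_S$. The map $\bigoplus\dC_{L_i}\to\dC_S^4/\dC_S$ is
surjective with kernel $\dC_L$, and the long exact sequence finishes the proof.
\end{proof}

The case $r=4$ shows that theorem \ref{theCI} does not extend to arbitrary $L$.
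The case $r=5$ shows that $(\mathrm{S}_2)$ cannot be dropped from theorem
\ref{theDef}. The strata $S_k$ have the same dimensions in both cases, so no
condition on these dimensions alone can characterize finiteness for all lagrangian
subvarieties. By lemma \ref{lemSplit}, products with a smooth factor carry the
three-dimensional examples of this section to every dimension $n\ge3$.

\paragraph{Remark:} For $n\ge3$, the necessity statements assume that all stalks
are finite-dimensional. We do not claim that finiteness at a single point
suffices, as it does for surfaces. We also do not know whether there are complete
intersections with $3\le\codim Z<\infty$.

\end{document}
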